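\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\PrePer}{\operatorname{PrePer}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}

\begin{document}

\title[Poonen's Conjecture for Perfect Power Denominators]{Rational Preperiodic Points\\
of Quadratic Polynomials over $\Q$:\\ Poonen's Conjecture for\\ Perfect Power Denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge 8$ be a multiple of $4$, and suppose that the odd part of the denominator of $c\in\Q$ is a perfect $n$-th power.
We prove unconditionally that $z^2+c$ has no rational cycle of length greater than~$2$, apart from the $3$-cycle of $z^2-29/16$.
Poonen's conjectural classification, with its sharp bound of $9$ preperiodic points, therefore holds for all these $c$.
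The numerator and the number of primes in the denominator are unrestricted.
For arbitrary $c$, we bound the number of rational preperiodic points in terms of the number of primes whose exponent in the denominator is not divisible by $n$.
We also obtain partial results for every other exponent $n\ge 3$.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

For $c\in\Q$, let $f(z)=z^2+c$, and write $\PrePer(f,\Q)$ for the set of points of $\PP^1(\Q)$ with finite forward orbit under $f$.
The uniform boundedness conjecture of Morton and Silverman~\cite{MS94} predicts that the size of this set is bounded independently of $c$.
Flynn, Poonen and Schaefer~\cite{FPS} made a more precise prediction.

\begin{conj}
\label{cycles}
Every rational cycle of $z^2+c$ has length at most $3$.
\end{conj}

Poonen~\cite{Poonen} determined all configurations of rational points that can feed into cycles of length at most $3$, and so deduced the following from Conjecture~\ref{cycles}.

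\begin{conj}
\label{nine}
The directed graph on the finite points of $\PrePer(f,\Q)$ is one of those in~\cite[Figure~1]{Poonen}. In particular, $\#\PrePer(f,\Q)\le 9$.
\end{conj}

One can attack Conjecture~\ref{cycles} one length at a time.
Length $4$ was excluded by Morton~\cite{Morton} and length $5$ in~\cite{FPS}.
Stoll~\cite{Stoll} excluded length $6$, assuming standard conjectures on an $L$-function, including that of Birch and Swinnerton-Dyer.
The genus of the relevant curve grows exponentially with the length.

Alternatively, one can treat all lengths at once and restrict $c$.
Hutz and Ingram~\cite{HI} verified the conjectures for $c$ of height up to $10^8$, and Eliahou and Fares~\cite{EF} proved Conjecture~\ref{cycles} for denominators with at most two prime factors.
If the denominator has $s$ prime factors, Benedetto~\cite{Ben07}, improving on~\cite{CG}, bounds $\#\PrePer(f,\Q)$ by a quantity of order $s\log s$.
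A prime of good reduction also bounds the cycle lengths, in terms of its size~\cite{MS94}.
Both bounds deteriorate as the denominator absorbs more and more of the small primes.

Looper~\cite{Looper} derived uniform boundedness for $z^2+c$ from a case of Vojta's conjecture.
A proof of Vojta's conjecture has been announced, as reported in~\cite{eff}; we do not use it, and Looper's theorem does not supply the bounds $3$ and $9$.
Zhang~\cite{Zhang} recently proved uniform boundedness for $z^d+c$ over each number field, unconditionally, when $d\ge 4$.
His method is a descent modulo $(d-1)$-st powers, and is vacuous for $d=2$.

In this paper we prove Conjectures~\ref{cycles} and~\ref{nine} whenever the odd part of the denominator of $c$ is a perfect $n$-th power, for some $n\in\{8,12,16,\ldots\}$ (Theorem~\ref{main} and Corollary~\ref{classification}).
As far as we know, this is the first class of parameters for which the conjectures are proved and in which the denominator can be divisible by any prescribed integer.
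No fixed finite set of places obstructs long cycles in this class, as we explain in Section~\ref{preperiodic}.
For general $c$, we bound $\#\PrePer(f,\Q)$ in terms of the number of primes that violate the hypothesis (Theorem~\ref{exceptional} and Corollary~\ref{uniform}).

The method is to form ratios of sums and differences of points of a cycle.
Suitable ratios are units at the primes of good reduction; these are the dynamical units of~\cite{MS95} and~\cite{Ben01}.
At the remaining primes their valuations satisfy a divisibility, so that the cycle yields a point on a curve that does not depend on its length.
This idea is Zhang's. For torsion on elliptic curves it goes back to Demjanenko and to Hellegouarch~\cite{Hel}.
Zhang's curves come from three nontrivial $d$-th roots of unity, which we do not have.
When the length has an odd prime factor, we use three equally spaced points of the cycle instead, and arrive at $X^\ell+Y^\ell=2^\alpha Z^\ell$.
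When the length is a power of $2$, there are no such points and the primes of good reduction do not cancel.
We arrange for them to occur to even powers, and arrive at a hyperelliptic curve.
The rational points on all these curves follow from known theorems, as we show in Section~\ref{curves}.
For $n=4$ the curves are conics, and we use quadratic characters instead (Theorem~\ref{fourth}).

These results fall short of the full conjectures.
A rational periodic point forces the denominator to be a square, and for the typical square, such as that of a squarefree number, we obtain nothing new.

\section{Periodic Points}
\label{periodic}

Let $D(c)$ be the odd part of the denominator of $c$ in lowest terms.
Let $H(c)$ be the larger of the absolute values of its numerator and denominator.
We ignore the fixed point $\infty$ in this section.

\begin{theorem}
\label{main}
Suppose that $c\ne-29/16$ and that $D(c)$ is a perfect $n$-th power.
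\begin{enumerate}
\item If $n\ne 1,2,4$, then the length of every rational cycle of $z^2+c$ is a power of $2$.
\item If $n\ge 8$ and $4\mid n$, then every rational cycle of $z^2+c$ has length $1$ or $2$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{exceptional}
Let $c\in\Q$, let $n\ge 8$ be a multiple of $4$, and let $r$ be the number of primes whose exponent in $D(c)$ is not divisible by $n$.
The length $N$ of any rational cycle of $z^2+c$ satisfies
$$N\le 2^{2r+1}(\tau(N)+1),$$
where $\tau(N)$ is the number of positive divisors of $N$. In particular, $N\le 36\cdot 16^r$.
\end{theorem}

\begin{theorem}
\label{fourth}
Suppose that $D(c)$ is a fourth power, and let $Q$ be its largest divisor composed of primes congruent to $3$ modulo $4$.
If $k$ is a positive integer with $Q^k\ge H(c)^4$, then every rational cycle of $z^2+c$ has length less than $32k\cdot 4^k$.
\end{theorem}

The Diophantine input is the following proposition, whose proof we defer to Section~\ref{curves}.
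We write $v_p$ for the $p$-adic valuation.

\begin{prop}
\label{dioph}
Let $u\in\Q\setminus\{0,1\}$.
\begin{enumerate}
\item Let $m\ge 3$. If $m$ divides $v_p(u)$ and $v_p(u-1)$ for every odd prime $p$, then $u\in\{-1,1/2,2\}$.
\item Let $m\ge 4$ be even. If $m\mid v_p(u)$ and $2\mid v_p(u-1)$ for every odd prime $p$, then $v_2(u-1)<2$.
\end{enumerate}
\end{prop}

The theorems hold trivially for cycles of length $1$ or $2$.
So for the rest of the section, fix a rational cycle $(x_i)_{i\in\Z/N\Z}$ of exact length $N\ge 3$, with $f(x_i)=x_{i+1}$.
Call a prime $p$ \emph{good} if $v_p(c)\ge 0$, and \emph{bad} otherwise.
The next two lemmas are essentially known (see~\cite{MS95}, \cite{Ben01}, \cite[\S2]{Zhang}). Both come from the identity
\begin{equation}
\label{factor}
f(x)-f(y)=(x-y)(x+y).
\end{equation}
Since $f$ permutes the cycle, this identity shows that $x_i+x_j\ne 0$ for $i\ne j$.

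\begin{lemma}
\label{good}
If $p$ is good and $i\ne j$, then $v_p(x_i+x_j)=0$, and $v_p(x_i-x_j)$ depends only on $\gcd(i-j,N)$.
The prime $2$ is bad.
\end{lemma}

\begin{proof}
A point of negative valuation has a $p$-adically unbounded orbit, so all $x_i$ lie in $\Z_p$.
By~(\ref{factor}), the sequence $v_p(x_{i+k}-x_{j+k})$ is nondecreasing in $k$.
It is also periodic, hence constant, and so $v_p(x_i+x_j)=0$.

It follows that, for each $a$, the set of $k$ with $v_p(x_0-x_k)\ge a$ is closed under addition, and is therefore a subgroup of $\Z/N\Z$.
Whether $k$ lies in a given subgroup depends only on $\gcd(k,N)$.

If $2$ were good, two of $x_0,x_1,x_2$ would be congruent modulo $2$, and their sum would not be a unit.
\end{proof}

\begin{lemma}
\label{bad}
Let $p$ be bad. Then $v_p(c)=-2e_p$ for an integer $e_p\ge 1$, and $v_p(x_i)=-e_p$ for all $i$.
Put $\kappa_p=v_p(2)-e_p$.
The cycle is partitioned into at most two sets, called \emph{$p$-classes}, with the following properties for distinct points $x,y$ of the cycle.
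\begin{enumerate}
\item If $x,y$ lie in the same $p$-class, then $v_p(x+y)=\kappa_p<v_p(x-y)$.
\item If they do not, then $v_p(x-y)=\kappa_p<v_p(x+y)$.
\item If $p$ is odd, then $e_p$ divides $v_p(x-y)$ and $v_p(x+y)$.
\item If $p$ is odd, then the three differences of three distinct points of the cycle never all have the same valuation.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $p$.
If $2v(x)<v(c)$, then $v(f(x))=2v(x)$ and the orbit of $x$ is unbounded.
If $2v(x)>v(c)$, then $v(f(x))=v(c)$, and the previous sentence applies to $f(x)$.
This proves the first assertion.

Exactly one of $x+y$ and $x-y$ has valuation $\kappa$, and the other has larger valuation.
For $p=2$, this is because $2^ex$ and $2^ey$ are units in $\Z_2$, hence congruent to $\pm1$ modulo $4$.
For odd $p$, both valuations are at least $-e$.
They cannot both exceed $-e$, since $v(2x)=-e$.
They cannot both equal $-e$, since by~(\ref{factor}) their sum is at least $-e$.

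Define the $p$-classes by the equivalence relation $v(x-y)>\kappa$. Then (1) and (2) hold.
If neither $y$ nor $z$ is equivalent to $x$, then $y-z=(x+y)-(x+z)$ has valuation greater than $\kappa$. So there are at most two classes.

Now let $p$ be odd. For $x,y$ in the same class,
\begin{equation}
\label{drop}
v(f(x)-f(y))=v(x-y)-e.
\end{equation}
By periodicity this cannot hold for all iterates of a pair.
So there is a least $j\ge0$ such that $f^j(x)$ and $f^j(y)$ lie in different classes, and then $v(x-y)=(j-1)e$.
Together with~(\ref{factor}), this gives (3).

For (4), apply $f$ to the three points until they first fail to lie in a single class.
Each step lowers all three valuations by $e$.
At the end exactly two of the points share a class, so one valuation exceeds $\kappa$ and the other two equal $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Put $m=n/\gcd(n,2)$. Then $m\ge 3$, and $m\mid e_p$ for every odd bad $p$.
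Suppose that $N$ has an odd prime factor $q$, and put $k=N/q$.
Consider the triples $T_i=\{x_i,x_{i+k},x_{i+2k}\}$ and the numbers
$$u=\frac{x_i-x_{i+k}}{x_i-x_{i+2k}},\qquad u-1=\frac{x_{i+2k}-x_{i+k}}{x_i-x_{i+2k}}.$$
Since $\gcd(k,N)=\gcd(2k,N)$, both are units at the good primes by Lemma~\ref{good}.
At the odd bad primes their valuations are divisible by $m$, by Lemma~\ref{bad}(3).
Proposition~\ref{dioph}(1) now shows that each $T_i$, suitably ordered, is an arithmetic progression $y_i-\delta_i,\ y_i,\ y_i+\delta_i$.

The differences $\delta_i,\delta_i,2\delta_i$ have the same valuation at every odd prime.
By Lemma~\ref{bad}(4), every odd prime is therefore good.
By Lemma~\ref{good}, the three sums $2y_i-\delta_i$, $2y_i$, $2y_i+\delta_i$ lie in $\pm2^{\Z}$.
Two distinct elements of $\pm2^{\Z}$ have their sum in $\pm2^{\Z}$ only if one is $-2$ times the other.
Applying this to $2y_i\pm\delta_i$ gives $\delta_i=\pm6y_i$. Hence
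$$T_i=\{-5y_i,\,y_i,\,7y_i\},\qquad T_{i+1}=f(T_i)=\{y_i^2+c,\ 25y_i^2+c,\ 49y_i^2+c\}.$$
Comparing middle terms and common differences, we find
$$y_{i+1}=25y_i^2+c,\qquad |4y_{i+1}|=|4y_i|^2.$$
The sequence $(y_i)$ is periodic and nonzero, so $|y_i|=1/4$ for all $i$.
Thus $25/16+c=\pm1/4$.
With the plus sign, $c=-21/16$ and every $y_i$ equals $1/4$, so the cycle contains the fixed point $7/4$, which is absurd.
The minus sign gives the excluded value $c=-29/16$.
\end{proof}

The remaining proofs use four points at a time. Define
$$u(x,y;z,w)=\frac{(x+z)(y+w)}{(x+w)(y+z)},$$
so that
\begin{equation}
\label{uminus}
u(x,y;z,w)-1=\frac{(x-y)(w-z)}{(x+w)(y+z)}.
\end{equation}

Fix a multiple $n\ge 8$ of $4$, and put $m=n/2$.
Let $E$ be the set of odd bad primes with $m\nmid e_p$; these are the $r$ primes of Theorem~\ref{exceptional}.
Put two points of the cycle in the same \emph{block} if they lie in the same $p$-class for every $p\in E\cup\{2\}$.
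There are at most $2^{r+1}$ blocks.

The \emph{colour} of a pair $\{x_i,x_j\}$ is the list of the parities of $v_p(x_i-x_j)$ for all odd $p$.
At the odd bad primes outside $E$ this valuation is even, by Lemma~\ref{bad}(3).
So by Lemma~\ref{good}, the colour is determined by $\gcd(i-j,N)$ and the parities at $E$.
There are therefore at most $2^r(\tau(N)-1)$ colours.

\begin{lemma}
\label{pairs}
No block contains two disjoint pairs of the same colour.
\end{lemma}

\begin{proof}
Suppose that $\{x,y\}$ and $\{z,w\}$ are such pairs, and let $u=u(x,y;z,w)$.
If $p$ is good or lies in $E\cup\{2\}$, the four sums in $u$ have the same valuation at $p$.
At every other prime their valuations are divisible by the even number $m$.
So for every odd $p$ we have $m\mid v_p(u)$, and the denominator in~(\ref{uminus}) has even valuation.
The numerator has even valuation because the colours agree.
Finally, Lemma~\ref{bad}(1) gives $v_2(u-1)\ge 2(\kappa_2+1)-2\kappa_2=2$.
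This contradicts Proposition~\ref{dioph}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
By part (1), $N$ is a power of $2$.
By Morton's theorem~\cite{Morton} that there are no rational $4$-cycles, $N\ge 8$.
Here $E$ is empty, so the blocks are the $2$-classes, and the colour of $\{x_i,x_j\}$ depends only on $\gcd(i-j,N)$.

Call the pairs $\{x_i,x_{i+N/2}\}$ \emph{antipodal}.
We claim that at most one antipodal pair is contained in a $2$-class.
Suppose that $\{x,y\}=\{x_i,x_{i+N/2}\}$ and $\{z,w\}=\{x_j,x_{j+N/2}\}$ are two such pairs.
By Lemma~\ref{pairs}, they lie in different classes.
Let $u=u(x,y;-z,-w)$, so that
$$u=\frac{(x-z)(y-w)}{(x-w)(y-z)},\qquad u-1=\frac{(x-y)(z-w)}{(x-w)(y-z)}.$$
Since $N$ is a power of $2$ and $N/2\nmid i-j$, we have $\gcd(i-j,N)=\gcd(i-j+N/2,N)$.
At a good prime $p$, the four differences in $u$ therefore have the same valuation, and also $v_p(x-y)=v_p(z-w)$.
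So $v_p(u)=0$ and $v_p(u-1)$ is even.
At an odd bad prime, both valuations are divisible by $m$.
Parts (1) and (2) of Lemma~\ref{bad} give $v_2(u-1)\ge 2$.
This contradicts Proposition~\ref{dioph}(2), and proves the claim.

By the claim, one of the $2$-classes meets every antipodal pair.
Since $4$ divides $N/2$, this class contains points $x_{i_0},x_{i_1},x_{i_2},x_{i_3}$ with $i_a\equiv a\pmod 4$.
Both $i_0-i_1$ and $i_2-i_3$ are prime to $N$.
So $\{x_{i_0},x_{i_1}\}$ and $\{x_{i_2},x_{i_3}\}$ have the same colour, contrary to Lemma~\ref{pairs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exceptional}]
Consider the complete graph on a block with $M$ points.
By Lemma~\ref{pairs}, any two edges of the same colour meet, so the edges of each colour form a star or a triangle.
Suppose there are $a$ stars and $t$ triangles.
Delete a centre of each star, leaving $M'\ge M-a$ points.
The triangles cover all the remaining edges, so
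$$t\ge M'(M'-1)/6\ge M'-2,$$
the second inequality being $(M'-3)(M'-4)\ge0$.
Hence $M\le a+t+2\le 2^r(\tau(N)-1)+2$.
Summing over the blocks gives the first bound.
The second follows from $\tau(N)+1\le 3\sqrt N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fourth}]
Now $e_p$ is even for every odd bad $p$.
Divide the cycle into at most four \emph{cells}, according to $2$-class and sign.
For distinct $x,y,z,w$ in one cell, $u(x,y;z,w)$ is positive and has even valuation at every prime, by Lemmas~\ref{good} and~\ref{bad}. It is therefore a square.

Fix a prime $p\mid Q$.
For $a\in\Q^*$, let $\chi(a)$ be the Legendre symbol of $ap^{-v_p(a)}$ modulo $p$.
Then $\chi(-1)=-1$, and for distinct $x,y,z,w$ in one cell,
\begin{equation}
\label{character}
\chi(x+z)\chi(y+w)=\chi(x+w)\chi(y+z).
\end{equation}
By Lemma~\ref{bad}, we have $\chi(x+z)=\chi(2x)$ when $x,z$ lie in the same $p$-class, and $\chi(2y)=-\chi(2x)$ when $x,y$ lie in different ones.

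Let $A$ and $B$ be the intersections of a cell with the two $p$-classes.
We claim that one of them has at most two points.
Suppose not.
Given distinct $z,w\in A$ and $y\in B$, take a third point $x\in A$. Then~(\ref{character}) gives $\chi(y+w)=\chi(y+z)$.
The same holds with $A$ and $B$ interchanged, so $\chi(x+y)$ is constant for $(x,y)\in A\times B$.
Now take $x,z\in A$ and $y,w\in B$ in~(\ref{character}).
The left side is $-1$ and the right side is $1$. This proves the claim.

Thus there is a set $I_p$ of at most $8$ points, such that any two points of a cell that are not in $I_p$ lie in the same $p$-class.

Suppose that $N\ge 32k\cdot4^k$.
Then there is a set $J$ of $32k$ indices such that, for each $0\le a<k$, the points $x_{i+a}$ with $i\in J$ lie in a single cell.
For each $p\mid Q$, at least $24k$ indices $i\in J$ have $x_i,\ldots,x_{i+k-1}\notin I_p$.
The pairs of such indices make up more than half of the pairs in $J$.
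For each of these pairs, $k$ applications of~(\ref{drop}) give $v_p(x_i-x_j)\ge(k-1)e_p$.

Let $b^2$ be the denominator of $c$, with $b>0$, so that the $bx_i$ are integers.
We have shown that $p^{ke_p}$ divides $bx_i-bx_j$ for more than half of the pairs in $J$.
Multiplying over all pairs, and using $Q=\prod_{p\mid Q}p^{2e_p}$, we find a pair with
$$|bx_i-bx_j|\ge Q^{k/4}\ge H(c).$$
On the other hand, a real periodic point satisfies $|x|\le 1+\sqrt{|c|}$, so $|bx_i-bx_j|\le4\sqrt{H(c)}$.
Hence $H(c)\le16$.
But $2$ is bad, so $H(c)>1$, which forces $Q>1$ and $H(c)\ge Q\ge 81$. This is a contradiction.
\end{proof}

\section{Preperiodic Points}
\label{preperiodic}

\begin{cor}
\label{classification}
Let $n\ge8$ be a multiple of $4$. If $D(c)$ is a perfect $n$-th power, then Conjectures~\ref{cycles} and~\ref{nine} hold for $f(z)=z^2+c$.
For each such $n$, the bound $\#\PrePer(f,\Q)\le9$ is attained by infinitely many of these $c$.
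\end{cor}

\begin{proof}
Theorems~1--3 of~\cite{Poonen} show unconditionally that the finite rational points whose orbits enter cycles of length at most $3$ form one of the graphs in~\cite[Figure~1]{Poonen}.
Each of these graphs has at most $8$ vertices.
For $c\ne-29/16$, Theorem~\ref{main}(2) shows that there are no other finite rational preperiodic points.
For $c=-29/16$, the whole graph is computed in~\cite{Poonen}.

For the last assertion, let $w=A^{n/2}$ with $A\ge2$ an integer, and take
$$c=-\tfrac14\left(w^2+1+w^{-2}\right).$$
Then $D(c)$ is the odd part of $A^n$.
The two points $\frac12\pm\frac12(w+w^{-1})$ are fixed, and the two points $-\frac12\pm\frac12(w-w^{-1})$ form a $2$-cycle.
These four points, their negatives and $\infty$ are nine distinct preperiodic points.
\end{proof}

\begin{cor}
\label{uniform}
In the situation of Theorem~\ref{exceptional}, $\#\PrePer(f,\Q)$ is bounded in terms of $r$ alone.
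In the situation of Theorem~\ref{fourth}, it is bounded in terms of $k$ alone.
\end{cor}

\begin{proof}
By Doyle and Poonen~\cite[Theorem~1.8]{DP}, for each $N$ the number of rational preperiodic points of $z^2+c$ with eventual period at most $N$ is bounded independently of $c\in\Q$.
The two theorems bound the period.
\end{proof}

Corollary~\ref{classification} could not be obtained by looking for cycles at a fixed finite set $S$ of places.
Take $c=-t^2$ with $t=A/B^{n/2}$, where $B$ is divisible by high powers of the primes in $S$, and $A$ is large and prime to $B$.
Then $t$ is large at every $v\in S$.
The two inverse branches $z\mapsto\pm t\sqrt{1+z/t^2}$ of $f$ are contractions of the disk $|z|_v\le 2|t|_v$ in $\Q_v$, with disjoint images.
So $f$ has cycles of every length in $\Q_v$, for every $v\in S$.

\section{Rational points on the curves $\pm2^{\beta}y^2=x^m-1$ and on twisted Fermat curves}
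\label{curves}

It remains to prove Proposition~\ref{dioph}. We use the following published results.

\begin{itemize}
\item[(F1)] The equations $X^4-Y^4=Z^2$ and $X^4-Y^4=2Z^2$ have no integer solutions with $XYZ\ne0$. This is classical, and due to Fermat and Euler.

\item[(F2)] The elliptic curves $y^2=x^3-1$ and $y^2=x^3-8$ have Mordell--Weil groups of order $2$ over $\Q$; see~\cite{Cremona}.

\item[(F3)] Let $\ell$ be an odd prime and $0\le\alpha<\ell$. If $X^\ell+Y^\ell=2^\alpha Z^\ell$ with $X,Y$ coprime odd integers and $Z$ a nonzero integer, then $X=Y$.
The case $\ell=3$ is classical. For $\ell\ge5$, this is due to Wiles~\cite{Wiles} and Taylor--Wiles~\cite{TW} when $\alpha=0$, to Darmon and Merel~\cite{DM} when $\alpha=1$, and to Ribet~\cite{Ribet} when $\alpha\ge2$.

\item[(F4)] Let $\ell\ge5$ be prime. If $X^\ell+Y^\ell=2Z^2$ with $X,Y$ coprime odd integers and $Z$ a nonzero integer, then either $X=Y=1$, or $\ell=5$ and $\{X,Y\}=\{3,-1\}$.
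This is part of a theorem of Bennett and Skinner~\cite[Theorem~1.1]{BS}.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{dioph}]
For (1), write $u=A/C$ and $1-u=B/C$, where $A+B=C$ and $A,B,C$ are pairwise coprime nonzero integers.
Exactly one of the three is even.
By hypothesis, the odd part of each is an $m$-th power up to sign.
It suffices to show that the two odd ones are $\pm1$.

If $m$ has an odd prime factor $\ell$, this is (F3).
Otherwise $4\mid m$, and we obtain
$$X^4\pm Y^4=2^\alpha Z^4$$
with $X,Y,Z$ odd and positive, and $X,Y$ coprime.
The minus sign is excluded by (F1).
With the plus sign, $\alpha=1$ and
$$(Z^2)^4-(XY)^4=\left(\frac{X^4-Y^4}{2}\right)^2,$$
so $X=Y=1$ by (F1).

\medskip

For (2), suppose that $v_2(u-1)\ge2$.
Then $v_2(u)=0$, so $u=\pm(X/Y)^m$ with $X,Y$ coprime odd integers.
Since $m$ is even and $u\equiv1\pmod4$, the sign is plus.
The integer $X^m-Y^m=Y^m(u-1)$ is nonzero and has even valuation at every odd prime.
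Thus
\begin{equation}
\label{hyper}
|X^m-Y^m|=Z^2\quad\text{or}\quad |X^m-Y^m|=2Z^2,\qquad Z\ne0.
\end{equation}
Replacing $X$ and $Y$ by powers, we may assume that $m=2\ell$ with $\ell$ prime.
By symmetry we may also assume that $|X|>|Y|$.

If $\ell=2$, then~(\ref{hyper}) contradicts (F1).

If $\ell=3$, then $x=(X/Y)^2$ satisfies $x^3-1=y^2$ or $(2x)^3-8=y^2$ for some nonzero $y\in\Q$.
This contradicts (F2).

Let $\ell\ge5$.
After changing the signs of $X$ and $Y$ as needed, we have $X\equiv Y\pmod4$ and $X^\ell+Y^\ell>0$.
The factors $X^\ell+Y^\ell$ and $X^\ell-Y^\ell$ have no common odd prime divisor, so each has even valuation at every odd prime.
The first is congruent to $2$ modulo $4$, so it is twice a square.
By (F4), $\ell=5$ and $(X,Y)=(3,-1)$.
But then the second factor is $244=4\cdot61$, which has odd valuation at $61$.
\end{proof}

When $8\mid n$, we may take $m=4$ throughout.
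In that case the proof of Theorem~\ref{main} uses only (F1) and Morton's theorem on $4$-cycles.

\end{document}
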